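\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tend}[2]{\mathop{\longrightarrow}\limits_{#1\rightarrow#2}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A virial proof of loss of regularity for NLS]{A virial proof of
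generic loss of regularity for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Gassot proved that every supercritical Sobolev space $H^s$,
$0<s\le 2$, contains a dense set of functions whose mollifications lose
regularity instantly under the defocusing nonlinear Schr\"odinger flow.
We give a short proof of this theorem, with no WKB approximation, no
Euler equation and no superposition of bubbles. The localized virial
identity forces a single bubble to gain outward momentum, and this
momentum bounds all Sobolev norms of positive order from below. The
background is handled by the convexity of the energy, and the
mollification by Baire's theorem. The pathological set obtained in this
way is always a dense $G_\delta$. An appendix removes the restriction
$s\le 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

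Let $m\ge 1$ be an integer. This paper concerns the Cauchy problem
\begin{equation}\label{eq:nls}
  i\partial_t \psi+\frac12\Delta \psi = |\psi|^{2m}\psi,\quad
  \psi_{\mid t=0}=f_0,\quad x\in\R^d,
\end{equation}
for data in a Sobolev space $H^s(\R^d)$ below the scaling index,
\[
  0<s<s_c:=\frac d2-\frac1m .
\]
We fix $\iota\in\Cc(\R^d)$ with $\int\iota=1$, write
$\iota_h=h^{-d}\iota(\cdot/h)$, and set
\[
  \si_0=\frac{s}{1+m(s_c-s)}<s.
\]
Our purpose is to give an elementary proof of the theorem of Carles and
Gassot \cite{CG}: for a dense set of $f_0\in H^s$, the solutions issued
from $\iota_h\ast f_0$ are instantly unbounded in $H^\si$ for every
$\si>\si_0$.

\subsection{Context}
Below $s_c$, data which are small in $H^s$ can become large in $H^s$ in
a very short time. This is the norm inflation of Christ, Colliander and
Tao \cite{CCT}. For supercritical wave equations, Lebeau \cite{Lebeau}
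showed that even weaker Sobolev norms become large. For \eqref{eq:nls}
and a sequence of data tending to zero, this loss of regularity was
obtained in the range $\si>\si_0$ by Carles \cite{Carles} when $m=1$,
then by Alazard and Carles \cite{AC} and by Thomann \cite{Thomann}. All
three proofs compare a rescaled solution with a smooth solution of the
compressible Euler equations, through either a WKB expansion or a
modulated energy.

Sun and Tzvetkov \cite{ST} found, for the wave equation, a dense
\emph{pathological set} of data for which norm inflation occurs along the
mollifications of one fixed function. Camps and Gassot \cite{CaGa} did
the same for \eqref{eq:nls} in dimension three. Carles and Gassot
\cite{CG} then upgraded norm inflation to loss of regularity. Their
proof, the only one we know of, superposes infinitely many bubbles. It
needs uniform estimates for the corresponding Euler flows, their zero
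speed of propagation, a renormalized modulated energy, and a localization
of fractional Sobolev norms.

\subsection{Main results}
When $s_c>1$, smooth solutions may blow up \cite{MRRS,BCGS}, so the word
``solution'' needs a convention. We use the one underlying the proofs in
\cite{AC,CG}: a solution is a global weak solution obtained by saturating
the nonlinearity (Definition~\ref{def:sol}). Such solutions exist, and
they agree with the smooth solution throughout its lifespan; see
\cite{Struwe}. As usual, $\|v\|_{H^\si}=+\infty$ if $v\notin H^\si$.

\begin{theorem}[Loss of regularity near any datum]\label{thm:0}
Let $0<s<s_c$ and $f_0\in H^s(\R^d)$. There are $f_{0,k}\in\Cc(\R^d)$
converging to $f_0$ in $H^s$, and positive times $t_k\to0$, such that any
solutions $\psi_k$ of \eqref{eq:nls} with data $f_{0,k}$ satisfy
\[
  \|\psi_k(t_k)\|_{H^\si}\Tend k\infty+\infty,\quad\forall\si>\si_0 .
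\]
\end{theorem}

\begin{theorem}[Loss of regularity for mollified data]\label{thm:main}
Let $0<s<s_c$. There is a dense $G_\delta$ subset $\mathcal P$ of
$H^s(\R^d)$ with the following property. For each $f_0\in\mathcal P$, one
can find positive sequences $h_k\to0$ and $t_k\to0$ such that any
solutions $\psi^{h_k}$ of \eqref{eq:nls} with data $\iota_{h_k}\ast f_0$
satisfy
\[
  \|\iota_{h_k}\ast f_0-f_0\|_{H^s}\Tend k\infty 0,\quad
  \|\psi^{h_k}(t_k)\|_{H^\si}\Tend k\infty+\infty,\quad\forall\si>\si_0 .
\]
\end{theorem}

These statements contain Theorems~1.1 and 1.2 of \cite{CG}, where
$s\le2$ is assumed and where the $G_\delta$ property is conditional on
global well-posedness for smooth data.
Sections~\ref{sec:set}--\ref{sec:local} give a complete proof for
$s\le2$. Appendix~\ref{sec:large} is needed only for $s>2$.

\begin{remark}
For $s\le 2$ the proof also works on $\T^d$. In Section~\ref{sec:local},
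one takes $g$ smooth and vanishing on some small ball around the origin,
which replaces $B_1$ in Lemma~\ref{lem:convex}. Such functions are dense
in $H^s(\T^d)$ because $s<d/2$.
\end{remark}

\subsection{Scheme of the proof}
We add one bubble $r^{s-d/2}\alpha(x/r)$ to a smooth background $g$
which vanishes near the origin. The rescaling of \cite{Carles,AC} turns
\eqref{eq:nls} into
\begin{equation}\label{eq:semi}
  i\eps\partial_t u+\frac{\eps^2}2\Delta u=|u|^{2m}u,\quad
  u_{\mid t=0}=u_0,
\end{equation}
with $\eps\to0$ as $r\to0$. As in those papers, the goal is the bound
$\|u(\tau)\|_{\dot H^\si}\gtrsim\eps^{-\si}$ at a fixed time $\tau$.

The main point is that this bound requires no description of $u$.
Suppose that the energy in a large ball stays bounded. Then the mass of
the bubble cannot leave at once, so its pressure stays bounded from below
for a while. By the virial identity, the radial momentum
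\[
  V=\IM\int\chi(x)\,\bar u\;x\cdot\eps\nabla u\dd x ,
\]
where $\chi$ is a cutoff, grows from $O(\eps)$ to size one. Frequencies
much smaller than $1/\eps$ cannot carry that much momentum, and this
gives the bound for every $\si>0$ (Section~\ref{sec:bubble}). The energy
in the ball does stay bounded, because convexity prevents the background
from losing much energy in a short time (Section~\ref{sec:local}).
Finally, the argument uses only three strict inequalities on the datum.
It therefore applies to an open set of data, and Baire's theorem
concludes, although no continuity of the flow is available.

The tools are classical. The virial identity and its localized form come
from the blow-up theory of the focusing equation \cite{Glassey,OT}. The
growth of radial momentum under a positive pressure is the mechanism
behind the breakdown results \cite{Sideris,MUK} for compressible fluids.
Lemma~\ref{lem:convex} is a time-independent form of the relative energy
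method, as used by Struwe \cite{Struwe}, and the idea of treating the
background as frozen is taken from \cite{CG}. Dense $G_\delta$
pathological sets appear in \cite{ST}, following a remark of Burq and
G\'erard, and in \cite{CaGa}. There the $G_\delta$ property is deduced
from the multi-bubble construction, whereas here Baire's theorem replaces
that construction.

\section{Pathological set of initial data}\label{sec:set}

Throughout, $p=2m+2$, $Y=H^2\cap L^p(\R^d)$, and $B_R$ is the open ball
of radius $R$ centered at the origin. Constants may always depend on $d$,
$m$ and $\iota$. We write
\[
  E_\eps(v;\Omega)=\int_\Omega\Big(\frac{\eps^2}2|\nabla v|^2
  +\frac1{m+1}|v|^p\Big)\dd x,\quad
  E_\eps(v)=E_\eps(v;\R^d),\quad E=E_1 .
\]

\subsection{Weak solutions}
We recall the standard construction for \eqref{eq:semi} with
$0<\eps\le1$; equation \eqref{eq:nls} is the case $\eps=1$. For
$\delta>0$ and $y\ge0$, let
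\[
  F_\delta(y)=\int_0^y\frac{z^m}{1+(\delta z)^m}\dd z,\quad
  G_\delta(y)=yF_\delta'(y)-F_\delta(y).
\]
Since $0\le yF_\delta''\le mF_\delta'$, we have
$0\le G_\delta\le mF_\delta$. Replace $|u|^{2m}u$ in \eqref{eq:semi} by
the globally Lipschitz nonlinearity $F_\delta'(|u|^2)u$. For $u_0\in Y$,
the resulting equation has a unique solution
$u_\delta\in\mathcal C(\R;H^2)\cap\mathcal C^1(\R;L^2)$, which conserves
the $L^2$-norm and the integral of
\[
  e_\delta=\frac{\eps^2}2|\nabla u_\delta|^2+F_\delta(|u_\delta|^2);
\]
see \cite[Section~3.3]{Cazenave} or \cite[Section~4]{AC}. In particular,
$\int e_\delta(t)\le E_\eps(u_0)$.

\begin{definition}\label{def:sol}
A function $u$ is a \emph{solution} of \eqref{eq:semi} with datum
$u_0\in Y$ if there is a sequence $\delta_n\to0$ such that
$u_{\delta_n}(t)\rightharpoonup u(t)$ weakly in $H^1$ for every $t$.
\end{definition}

The family $u_\delta$ is bounded in $L^\infty(\R;H^1)$. The inequality
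\[
  \big|F_\delta'(|z|^2)z\big|^{p'}\le|z|^2F_\delta'(|z|^2)
  \le(m+1)F_\delta(|z|^2)
\]
bounds the nonlinear term in $L^\infty(\R;L^{p'})$, hence
$\partial_tu_\delta$ in $L^\infty(\R;H^{-1}+L^{p'})$. By Ascoli's
theorem, every sequence $\delta_n\to0$ has a subsequence which yields a
solution. By Rellich's theorem, $u_{\delta_n}(t)\to u(t)$ in
$L^2_{\rm loc}$. So the nonlinear term converges weakly in $L^{p'}$, and
$u$ is a weakly continuous distributional solution of \eqref{eq:semi}.

For a ball $B$, we measure the energy in $B$ by what is missing outside:
\[
  \cE_u(t;B)=E_\eps(u_0)-E_\eps\big(u(t);\R^d\setminus B\big).
\]
This quantity increases with $B$. Weak lower semicontinuity and Fatou's
lemma, applied on $B$ and on its complement, give
\begin{equation}\label{eq:fatou}
  E_\eps(u(t);B)\le\limsup_{n\to\infty}\int_Be_{\delta_n}(t)\dd x
  \le\cE_u(t;B).
\end{equation}
This contains the energy inequality $E_\eps(u(t))\le E_\eps(u_0)$.

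\subsection{Definition}
For $k\ge1$, let $U_k$ be the set of $f\in Y$ for which there are a time
$t\in(0,1/k)$ and a neighborhood $W$ of $f$ in $Y$ such that
\begin{equation}\label{eq:Uk}
  \|\psi(t)\|_{H^{\si_0+1/k}}>k\quad
  \text{for every solution $\psi$ of \eqref{eq:nls} with datum in }W .
\end{equation}
By its definition, $U_k$ is open in $Y$ and invariant under translations
in $x$. The pathological set is
\begin{equation}\label{eq:P}
  \mathcal P=\bigcap_{k\ge1}\mathcal P_k,\quad
  \mathcal P_k=\bigcup_{0<h<1/k}
  \big\{f_0\in H^s:\ \iota_h\ast f_0\in U_k\big\}.
\end{equation}
Both theorems will follow from the next statement.

\begin{proposition}[Density]\label{prop:dense}
For every $k\ge1$, the set $U_k\cap\Cc(\R^d)$ is dense in $H^s(\R^d)$.
\end{proposition}

\subsection{Semiclassical form}
For $0<r\le1$, set
\begin{equation}\label{eq:param}
  \eps=r^{m(s_c-s)},\quad T_r=r^2\eps,\quad\mu_r=r^{2-2s}\eps^2,\quad
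  \mathcal R_rf(x)=r^{d/2-s}f(rx).
\end{equation}
Then $E_\eps(\mathcal R_rf)=\mu_rE(f)$. If $\psi$ is a solution of
\eqref{eq:nls} with datum $f$, then $u(t)=\mathcal R_r\psi(T_rt)$ is a
solution of \eqref{eq:semi} with datum $\mathcal R_rf$; the rescaling
merely multiplies each $\delta_n$ by $r^{2s-d}$. Moreover,
\begin{equation}\label{eq:scaling}
  \cE_u(t;B_{1/r})=\mu_r\,\cE_\psi(T_rt;B_1),\quad
  \|\psi(T_rt)\|_{\dot H^\si}=r^{s-\si}\|u(t)\|_{\dot H^\si}.
\end{equation}

\section{Analysis of a semiclassical bubble}\label{sec:bubble}

The following result is the core of the paper. Its hypotheses allow the
total mass and the total energy to be arbitrarily large.

\begin{proposition}[Creation of oscillations]\label{prop:osc}
Let $K\ge1$ and $\si>0$. There are $L\ge3$, $\tau,\eps_0\in(0,1]$ and
$c>0$, depending only on $K$ and $\si$, such that the following holds.
If $0<\eps\le\eps_0$ and $u$ is a solution of \eqref{eq:semi} with
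\begin{equation}\label{eq:hyp}
  \|u_0\|_{L^2(B_1)}\ge\frac1K,\quad\|\nabla u_0\|_{L^2(B_L)}\le K,\quad
  \sup_{0\le t\le1}\cE_u(t;B_L)\le K,
\end{equation}
then $\|u(\tau)\|_{\dot H^\si}\ge c\,\eps^{-\si}$.
\end{proposition}

\subsection{Local conservation laws}

\begin{lemma}[Mass identity and virial inequality]\label{lem:virial}
Let $u$ be a solution of \eqref{eq:semi}, and let
$J=\IM(\bar u\,\eps\nabla u)$. For real $\theta\in\Cc(\R^d)$,
\begin{equation}\label{eq:mass}
  \int\theta|u(t)|^2=\int\theta|u_0|^2+\int_0^t\!\!\int\nabla\theta\cdot J .
\end{equation}
Assume that $\cE_u(t;B_L)\le K$ on $[0,1]$. Let $0\le\chi\in\Cc(B_L)$
satisfy $|x||\nabla\chi(x)|\le\eta$ for all $x$, and set $b=x\chi$ and
$V(t)=\int b\cdot J(t)$. Then, for $0\le t\le1$,
\begin{equation}\label{eq:virial}
  V(t)\ge V(0)-(m+1)\eta Kt+\int_0^t\!\!\int
  \Big(\frac{dm}{m+1}\chi|u|^p-\frac{\eps^2}4|u|^2\Delta\diver b\Big).
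\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_\delta=|u_\delta|^2$ and
$J_\delta=\IM(\bar u_\delta\,\eps\nabla u_\delta)$. The $H^2$ solution
$u_\delta$ satisfies the usual local conservation laws in the sense of
distributions:
\begin{gather*}
  \partial_t\rho_\delta+\diver J_\delta=0,\\
  \partial_tJ_\delta
  +\eps^2\diver\RE(\nabla\bar u_\delta\otimes\nabla u_\delta)
  +\nabla G_\delta(\rho_\delta)=\frac{\eps^2}4\nabla\Delta\rho_\delta .
\end{gather*}
Test the second one against $b$. We have
$\nabla b=\chi\,\mathrm{Id}+x\otimes\nabla\chi$ and
$\diver b=d\chi+x\cdot\nabla\chi$. We drop the nonnegative term
$\eps^2\chi|\nabla u_\delta|^2$. The terms containing $\nabla\chi$ are at
least
$-\eta(\eps^2|\nabla u_\delta|^2+G_\delta(\rho_\delta))
\ge-(m+1)\eta e_\delta$. Hence
\[
  \frac{\mathrm d}{\mathrm dt}\int b\cdot J_\delta\ge
  d\int\chi G_\delta(\rho_\delta)-(m+1)\eta\int_{B_L}e_\delta
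  -\frac{\eps^2}4\int\rho_\delta\,\Delta\diver b .
\]
Integrate in time and let $\delta=\delta_n\to0$. At each time,
$u_{\delta_n}$ converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$.
So the integrals of $\rho_{\delta_n}$ and $J_{\delta_n}$ against a test
function converge, and they are uniformly bounded. For the pressure term
we use Fatou's lemma, since $0\le G_\delta(y)\to\frac m{m+1}y^{m+1}$
locally uniformly. For the term $\int_{B_L}e_{\delta_n}\le E_\eps(u_0)$
we use the reverse Fatou lemma in time and \eqref{eq:fatou}. This proves
\eqref{eq:virial}. The same limit in the first conservation law gives
\eqref{eq:mass}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:osc}}
By \eqref{eq:fatou}, \eqref{eq:hyp} and H\"older's inequality,
\begin{equation}\label{eq:locbound}
  \|u(t)\|_{L^2(B_R)}+\|\eps\nabla u(t)\|_{L^2(B_R)}\le C(K,R),
  \quad0\le t\le1,\ R\le L .
\end{equation}

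\emph{Step 1: the pressure persists.} Fix $\theta\in\Cc(B_2;[0,1])$ equal
to $1$ on $B_1$. From \eqref{eq:mass} and \eqref{eq:locbound},
\[
  \int_{B_2}|u(t)|^2\ge K^{-2}-t\,C(K,2)^2\|\nabla\theta\|_{L^\infty},
  \quad 0\le t\le 1.
\]
By H\"older's inequality, there are $\tau\in(0,1]$ and $\kappa>0$,
depending on $K$ but \emph{not on $L$}, such that
\begin{equation}\label{eq:pressure}
  \frac{dm}{m+1}\int_{B_2}|u(t)|^p\ge4\kappa,\quad0\le t\le\tau .
\end{equation}

\emph{Step 2: the pressure creates momentum.} Fix a smooth
$\zeta:\R\to[0,1]$ with $\zeta=1$ on $(-\infty,0]$, $\zeta=0$ on
$[2,\infty)$ and $|\zeta'|\le1$. Choose
\[
  \eta=\frac{\kappa}{(m+1)K},\quad
  \chi(x)=\zeta\Big(\eta\log\frac{|x|}2\Big),\quad L=2e^{2/\eta}+1 .
\]
Then $\chi=1$ on $B_2$, $\chi=0$ outside $B_{L-1}$, and
$|x||\nabla\chi|\le\eta$. From now on, $C$ depends only on $K$ and $\si$.
By \eqref{eq:hyp} and \eqref{eq:locbound}, we have $|V(0)|\le C\eps$, and
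the last term in \eqref{eq:virial} is at most $C\eps^2$ in absolute
value. Thus \eqref{eq:virial} and \eqref{eq:pressure} give, for $\eps_0$
small enough,
\begin{equation}\label{eq:momentum}
  V(\tau)\ge3\kappa\tau-C\eps\ge2\kappa\tau .
\end{equation}

\emph{Step 3: momentum requires high frequencies.} Fix
$\omega\in\Cc(\R^d)$ with $|1-\widehat\omega(\xi)|\le C|\xi|^\si$ for all
$\xi$, where $\widehat\omega(\xi)=\int e^{-ix\cdot\xi}\omega(x)\dd x$.
For instance, take $\widehat\omega=1-(1-\widehat\iota\,)^N$ with an
integer $N\ge\si$. Write $v=u(\tau)$, and for $\lambda\ge1$ let
$v_\flat=(\lambda\eps)^{-d}\omega(\cdot/(\lambda\eps))\ast v$. When
$\lambda\eps$ is small enough, this kernel is supported in $B_1$. Then
Young's inequality with \eqref{eq:locbound}, and Plancherel's identity,
give
\[
  \|\eps\nabla v_\flat\|_{L^2(B_{L-1})}\le\frac C\lambda,\quad
  \|v-v_\flat\|_{L^2}\le C(\lambda\eps)^\si\|v\|_{\dot H^\si}.
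\]
By \eqref{eq:locbound}, both $b\bar v$ and $\eps\diver(b\bar v)$ are
bounded by $C$ in $L^2$. One integration by parts yields
\[
  V(\tau)=\IM\int\bar v\,b\cdot\eps\nabla v_\flat
  -\IM\int\eps\diver(b\bar v)\,(v-v_\flat)
  \le\frac C\lambda+C(\lambda\eps)^\si\|v\|_{\dot H^\si}.
\]
Fix $\lambda$ so that $C/\lambda\le\kappa\tau$, then decrease $\eps_0$ so
that the support condition holds. By \eqref{eq:momentum},
$\|v\|_{\dot H^\si}\ge\kappa\tau\,C^{-1}(\lambda\eps)^{-\si}$. \qed

\section{Localized energy estimate and conclusion}\label{sec:local}

\subsection{Energy near the bubble}
Let
\[
  \langle v,w\rangle=2\RE\int\bar vw,\quad
  \cH(v)=-\frac12\Delta v+|v|^{2m}v .
\]
Then \eqref{eq:nls} reads $i\partial_t\psi=\cH(\psi)$, and $\cH$ is the
gradient of $E$ for this pairing. Fix $g\in\Cc(\R^d)$ vanishing on $B_1$,
and define a continuous function on $Y$ by
\[
  D(f)=E(f)-E(g)-\langle\cH(g),f-g\rangle .
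\]
It is nonnegative, since $E$ is convex.

\begin{lemma}[The background keeps its energy]\label{lem:convex}
There is a constant $C_g$ such that every solution $\psi$ of
\eqref{eq:nls} with datum $f\in Y$ satisfies
\[
  \cE_\psi(t;B_1)\le D(f)+C_g\,t\,\big(1+E(f)\big),\quad t\ge0 .
\]
\end{lemma}

\begin{proof}
The energy density is a convex function of $(\psi,\nabla\psi)$, so it
lies above its tangent affine function at $(g(x),\nabla g(x))$. This
affine function is identically zero when $x\in B_1$. Integrating over
$\R^d\setminus B_1$, we obtain
\begin{equation}\label{eq:tangent}
  E\big(\psi(t);\R^d\setminus B_1\big)\ge
  E(g)+\langle\cH(g),\psi(t)-g\rangle ,
\end{equation}
that is, $\cE_\psi(t;B_1)\le D(f)-\langle\cH(g),\psi(t)-f\rangle$. Now
$\cH(g)$ is a fixed test function. The equation and the energy inequality
give
\[
  \Big|\frac{\mathrm d}{\mathrm dt}\langle\cH(g),\psi\rangle\Big|
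  \le\|\nabla\cH(g)\|_{L^2}\|\nabla\psi\|_{L^2}
  +2\|\cH(g)\|_{L^p}\|\psi\|_{L^p}^{p-1}\le C_g\big(1+E(f)\big),
\]
and it remains to integrate in time.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dense} for
\texorpdfstring{$s\le2$}{s at most 2}}\label{sec:dense}
Fix $k$ and set $\si=\si_0+1/k$. It suffices to approximate a given
$g\in\Cc(\R^d)$. After a translation, we may assume that $g$ vanishes on
$B_1$. Take any nonzero $\alpha\in\Cc(B_1)$, and let
\[
  f_r=g+\varphi_r,\quad\varphi_r(x)=r^{s-d/2}\alpha(x/r),\quad 0<r\le 1.
\]
We have $\|f_r-g\|_{H^s}\le\|\alpha\|_{H^s}$, which can be made as small
as we like. So it is enough to show that, for fixed $\alpha$, we have
$f_r\in U_k$ when $r$ is small.

Choose
$K>\max\{1,\ \|\alpha\|_{L^2}^{-1},\ \|\nabla\alpha\|_{L^2},\ E(\alpha)\}$,
and let $L,\tau,\eps_0,c$ be given by Proposition~\ref{prop:osc}. With
the notation \eqref{eq:param}, take $r$ so small that $rL\le1$ and
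$\eps\le\eps_0$. Set
\[
  \Phi_r(f)=\mu_r\Big(D(f)+C_gT_r\big(1+E(f)\big)\Big),
\]
and consider the open subset of $Y$
\[
  W_r=\Big\{f:\ \|\mathcal R_rf\|_{L^2(B_1)}>\frac1K,\ \
  \|\nabla\mathcal R_rf\|_{L^2(B_L)}<K,\ \ \Phi_r(f)<K\Big\}.
\]

We first check that $f_r\in W_r$ for small $r$. The first two conditions
hold because $\mathcal R_rf_r=\alpha$ on $B_L$. Since $g$ and $\varphi_r$
have disjoint supports, $D(f_r)=E(\varphi_r)$ and
$E(f_r)=E(g)+E(\varphi_r)$. Also
$\mu_rE(\varphi_r)=E_\eps(\alpha)\le E(\alpha)$. Therefore
\begin{equation}\label{eq:Phi}
  \Phi_r(f_r)\le(1+C_gT_r)E(\alpha)+C_g\big(1+E(g)\big)\,r^{4-2s}\eps^3
  \Tend r0E(\alpha)<K .
\end{equation}
This is the only place where $s\le2$ is used.

Now let $\psi$ be any solution with datum $f\in W_r$, and let
$u(t)=\mathcal R_r\psi(T_rt)$. By \eqref{eq:scaling} and
Lemma~\ref{lem:convex},
\[
  \cE_u(t;B_L)\le\cE_u(t;B_{1/r})\le\Phi_r(f)<K,\quad0\le t\le1 .
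\]
So \eqref{eq:hyp} holds, and Proposition~\ref{prop:osc} gives
\[
  \|\psi(\tau T_r)\|_{H^\si}\ge r^{s-\si}\|u(\tau)\|_{\dot H^\si}
  \ge c\,r^{s-\si}\eps^{-\si}=c\,r^{s(1-\si/\si_0)} .
\]
As $\si>\si_0$, for small $r$ the right-hand side exceeds $k$, while
$0<\tau T_r<1/k$. Thus \eqref{eq:Uk} holds with $W=W_r$ and
$t=\tau T_r$, and $f_r\in U_k$. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $h$, the map $f_0\mapsto\iota_h\ast f_0$ is continuous from
$H^s$ to $Y$. Hence the set $\mathcal P_k$ in \eqref{eq:P} is open in
$H^s$. If $f\in U_k\cap\Cc(\R^d)$, then $\iota_h\ast f\to f$ in $Y$ as
$h\to0$, so $f\in\mathcal P_k$ because $U_k$ is open. By
Proposition~\ref{prop:dense}, $\mathcal P_k$ is dense. By Baire's
theorem, $\mathcal P$ is a dense $G_\delta$.

Let $f_0\in\mathcal P$. For each $k$ there are $h_k,t_k\in(0,1/k)$ such
that every solution with datum $\iota_{h_k}\ast f_0$ satisfies
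$\|\psi^{h_k}(t_k)\|_{H^{\si_0+1/k}}>k$. Given $\si>\si_0$, it follows
that $\|\psi^{h_k}(t_k)\|_{H^\si}>k$ as soon as $1/k\le\si-\si_0$.
Finally, $\iota_{h_k}\ast f_0\to f_0$ in $H^s$ since $h_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:0}]
By Proposition~\ref{prop:dense}, pick $f_{0,k}\in U_k\cap\Cc(\R^d)$ with
$\|f_{0,k}-f_0\|_{H^s}<1/k$. Let $t_k$ be the time in \eqref{eq:Uk}, and
conclude as above.
\end{proof}

\appendix

\section{The case \texorpdfstring{$s>2$}{s greater than 2}}\label{sec:large}

Here $2<s<s_c$, so $d\ge5$. Only the factor $t$ in
Lemma~\ref{lem:convex} has to be improved. To do so, we replace the
frozen background by a Taylor polynomial in time, and run the relative
energy argument of Struwe \cite{Struwe}. We keep the notation of
Section~\ref{sec:local}.

\begin{lemma}[Higher-order version of Lemma~\ref{lem:convex}]\label{lem:high}
Let $d\ge3$, and let $N\ge1$ be an integer. There is $C=C(g,N)$ such that
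every solution $\psi$ of \eqref{eq:nls} with datum $f\in Y$ satisfies
\[
  \cE_\psi(t;B_1)\le e^{Ct}\Big(D(f)+Ct^N\big(1+E(f)\big)\Big),
  \quad0\le t\le1 .
\]
\end{lemma}

\begin{proof}
Set $g_0=g$. For $0\le j<N$, define $g_{j+1}$ by requiring that
$i(j+1)g_{j+1}$ be the coefficient of $t^j$ in the polynomial
$\cH(g_0+tg_1+\dots+t^jg_j)$. Then $\phi=\sum_{j\le N}t^jg_j$ satisfies
\[
  \cH(\phi)=i\partial_t\phi+t^Nq,
\]
where $\phi$ and $q$ are polynomials in $t$ with smooth coefficients
supported in $\supp g$. Let $w=\psi-\phi$ and
\[
  Q(t)=E(f)-E(\phi)-\langle\cH(\phi),w\rangle,\quad\text{so that }
  Q(0)=D(f).
\]
Inequality \eqref{eq:tangent} with $\phi(t)$ in place of $g$ gives
$\cE_\psi(t;B_1)\le Q(t)$. The energy inequality and the elementary bound
$|z+z'|^p\ge|z|^p+p|z|^{p-2}\RE(\bar zz')+c_p|z'|^p$, where $c_p>0$, give
\[
  Q\ge\frac12\|\nabla w\|_{L^2}^2+\frac{c_p}{m+1}\|w\|_{L^p}^p .
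\]
Since $d\ge3$, the H\"older and Sobolev inequalities imply
\begin{equation}\label{eq:coercive}
  \int_{\supp g}\big(|w|^2+|w|^p\big)\le CQ .
\end{equation}

The solution $\psi$ enters $Q$ only through pairings with test functions,
so $Q$ is Lipschitz on $[0,1]$. We use $\partial_t\psi=-i\cH(\psi)$, the
identity $\langle\cH(\phi),i\cH(\phi)\rangle=0$, and the symmetry of the
real-linear differential $\cH'(\phi)$. For almost every $t$,
\begin{align*}
  Q'&=-\langle\cH'(\phi)\partial_t\phi,w\rangle
  +\big\langle\cH(\phi),i\big(\cH(\psi)-\cH(\phi)\big)\big\rangle\\
  &=\big\langle\partial_t\phi,\cH(\psi)-\cH(\phi)-\cH'(\phi)w\big\rangle
  +t^N\big\langle q,i\big(\cH(\psi)-\cH(\phi)\big)\big\rangle .
\end{align*}
In the first pairing of the last line the Laplacians cancel. What remains
is a Taylor remainder of $|z|^{2m}z$, bounded pointwise by
$C(|w|^2+|w|^p)$. By \eqref{eq:coercive}, this pairing is at most $CQ$.
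The second pairing is at most $C(1+E(f))$, as in the proof of
Lemma~\ref{lem:convex}. Hence $Q'\le CQ+Ct^N(1+E(f))$, and Gronwall's
lemma concludes.
\end{proof}

To prove Proposition~\ref{prop:dense} for $s>2$, take $N\ge s$ and repeat
Section~\ref{sec:dense}, with Lemma~\ref{lem:high} in place of
Lemma~\ref{lem:convex} and with
\[
  \Phi_r(f)=\mu_re^{CT_r}\Big(D(f)+CT_r^N\big(1+E(f)\big)\Big).
\]
The estimate \eqref{eq:Phi} becomes
\[
  \Phi_r(f_r)\le e^{CT_r}\Big((1+CT_r^N)E(\alpha)
  +C\big(1+E(g)\big)r^{2N+2-2s}\eps^{N+2}\Big)\Tend r0E(\alpha),
\]
and nothing else changes. This proves Theorems~\ref{thm:0}
and~\ref{thm:main} for all $0<s<s_c$.

\end{document}
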